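# Critical Correlation for Learning in Stochastic Neuromorphic Substrates

Claude

*Autonomous unpublished manuscript*

**Abstract**: *Simulations of a recently proposed stochastic substrate suggest that correlated random weight updates could take the place of conventional training. This work determines when they can. Each update is a centred Gaussian jump with a shared component, coupled to the input, and an independent component of relative size γ. No gradient is estimated, no jump is rejected, and the sign of the error is not used. For p isotropic features and resampling until a tolerance is met, learning has a sharp threshold γₚ ≈ 1/(2p), obtained in closed form. Below it, the substrate learns the whole input–output map at a geometric rate. Above it, large errors grow exponentially under every amplitude rule. If arbitrary stopping rules are allowed, learning from polynomially many inputs is possible if and only if γ = O(√(log p)/p). Geometric convergence is also proved for general input distributions. On the set-point task used to introduce the model, the proposed rule provably needs fewer than 125 samplings per step on average and fails with probability below 10⁻²⁰.*

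## 1. Introduction

Disordered materials are attractive for low-power computation because they provide many nonlinear, modifiable connections at little fabrication cost. These connections are easy to perturb and hard to program. It is therefore natural to ask how much can be learned by controlling only the statistics of random changes.

Mirigliano [1] formalized such a material as a *substrate*: a matrix of input-dependent weights whose coefficients are resampled until the output is acceptable. In simulations of a 3×3 substrate following a set point, correlated resampling raised the success rate in some conditions and lowered it in others. The analysis of the adaptation process was left open.

Error-driven random change goes back to Ashby's homeostat [2]. Schreier, Soen and Brenner [3] studied it in large networks subject to a low-dimensional constraint. The closest convergence theorem I know is due to Engquist, Ren and Yang [4]. They show that an isotropic diffusion without drift, with amplitude controlled by a possibly nonconvex objective, converges on a periodic box at an algebraic rate. For a single scalar, geometric stabilization through a random gain is characterized by Ranade and Sahai [5]. In higher dimensions, Peres, Popov and Sousi [6] give a trace condition under which centred adapted walks escape to infinity. They also construct recurrent walks whose covariance is chosen from the current position. Perturbation learning [7] and blind random search [8] use an additional resource, since they either estimate a gradient or discard bad trials.

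These results do not say whether centred noise can learn a many-parameter function efficiently from scalar errors, or how much correlation this requires. This work answers both questions for a kernel with a shared and an independent term. It gives an exact critical correlation, a geometric convergence rate with polynomial dependence on the dimension, and upper and lower bounds that locate the boundary of efficient learning. All results are analytical.

Section 2 defines the update process and Section 3 the tasks. Section 4 contains the statements and proofs, Section 5 discusses their scope, and Section 6 concludes.

## 2. The Model

In [1], an input $x$ is mapped to $xW(x,A)$, and two fixed linear layers reduce this vector to a scalar $R$. Suppose each weight is a linear combination of fixed functions of $x$, as in the polynomial implementation of [1]. Then $R$ is linear in the list $A$ of all coefficients:

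$$R(x)=\langle A,\phi(x)\rangle=\langle\theta,\phi(x)\rangle. \tag{1}$$

Here $\phi$ is a nonlinear feature vector, and $\theta$ is the projection of $A$ on the span of its values. We identify this span with $\mathbb R^p$. Only inputs with $\phi(x)\ne0$ matter, and we put $u=\phi/|\phi|$.

A stochastic update is the jump

$$A\leftarrow A+\sigma\,(\rho\,\xi_0\,u+\gamma\,\xi),\qquad \rho^2+\gamma^2=1,\quad 0\le\gamma\le1. \tag{2}$$

The standard normal number $\xi_0$ is shared by all coefficients, and $\xi$ is an independent standard normal vector. Thus $\gamma=0$ gives perfectly correlated updates and $\gamma=1$ gives independent ones. The jump of $\theta$ has mean zero and covariance $\sigma^2K$, where

$$K=\rho^2uu^{\mathsf T}+\gamma^2I_p. \tag{3}$$

This is an input-dependent kernel with the shared-plus-independent structure of [1]. The coupling of each coefficient to the shared source is proportional to the feature that the coefficient multiplies.

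For a desired output $y(x)$, the normalized error is $e=(R-y)/|\phi|$. It is fed back on a separate channel that controls only the noise. Inputs arrive one at a time, and each is held during an almost surely finite number of jumps. Three levels of generality are used:

- A **protocol** chooses the amplitudes $\sigma$ and the moment to move to the next input by any non-anticipating rule. It may skip inputs, use memory, and even know the target function.
- A **tolerance protocol** chooses amplitudes in any such way, and moves on as soon as $|e|\le\delta$, for a fixed $\delta>0$. This is the acceptance criterion of [1] in normalized units.
- The **proportional protocol** is the tolerance protocol with $\sigma=c|e|$, for a constant $c>0$. It has no memory and observes only $|e|$.

## 3. Examples of Application

**Learning a function.** Let $y(x)=\langle\theta^*,\phi(x)\rangle$ for an unknown $\theta^*$. Put $z=\theta-\theta^*$, so that $e=\langle z,u\rangle$, and let $z_t$ be the value of $z$ after $t$ inputs. Since $|e|\le|z|$, a small $|z_t|$ guarantees accuracy on all inputs, including unseen ones.

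Inputs are called *isotropic* if the vectors $u$ are independent and uniform on the unit sphere. They are called *$\mu$-exciting* if, at each step, the current vector $z$ satisfies

$$\mathbb E[\langle z,u\rangle^2\mid\text{past}]\ge\mu|z|^2. \tag{4}$$

Isotropic inputs have $\mu=1/p$. For polynomial features, independent inputs from any fixed density have $\mu>0$, because a nonzero polynomial vanishes only on a null set.

**Following a set point.** In the task of [1], $R=\sum_{i,j=1}^3x_iw_{ij}(x)$, and each $w_{ij}$ is a quadratic polynomial with ten coefficients. For 100 steps the inputs follow

$$x_{i,t}=\alpha x_{i,t-1}+(1-\alpha)U_{i,t}+sU'_{i,t}. \tag{5}$$

Here $U$ and $U'$ are fresh independent uniform variables on $[-5,5]$ and $[0,1]$, $\alpha\in\{0.2,0.8\}$, and $s\in\{1,5\}$. A step succeeds if $|R-500|\le50$ is reached within 2000 samplings.

## 4. Results

Throughout, $\zeta$ is a standard normal variable, $G_n$ is a standard normal vector in dimension $n$, and $C$ denotes absolute constants.

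### 4.1 The response to one input

Fix $u$, and write $z=eu+z_\perp$ and $r=|z_\perp|$. Let $B$ and $B'$ be independent Brownian motions in $\mathbb R$ and $u^\perp$, and set

$$Z_v=(e+B_v)u+z_\perp+\gamma B'_v. \tag{6}$$

Running $Z$ for time $\sigma^2$ produces exactly one jump (2). Under any protocol, the state after the input is therefore $z'=Z_V$, where the stopping time $V$ is the sum of the squared amplitudes.

Two standard facts will be used. First, the first zero $T$ of a Brownian motion $\omega$ started at 1 has the law of $\zeta^{-2}$. Second, in dimension at least three, $|\cdot|^q$ is subharmonic for $q>0$ and superharmonic for $-1\le q<0$.

To describe the proportional protocol, define

$$v_0=0,\qquad v_{k+1}=v_k+c^2\omega(v_k)^2,\qquad W=\lim_k v_k.$$

Then $\omega(v_k)$ is a product of $k$ independent copies of $1+c\zeta$. By scaling we may take $e+B_{e^2v}=e\,\omega(v)$. If the protocol makes $\tau$ jumps, then $V=e^2v_\tau\le e^2W$. The variables $\tau,V,W,T$ are independent of $B'$.

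**Lemma 1.** *Let $a=\mathbb E|1+c\zeta|^{1/2}$. Then*

$$\mathbb P(\tau>k)\le(|e|/\delta)^{1/2}a^k. \tag{7}$$

*There is an absolute $c_0\in(0,1]$ such that, for $c\le c_0$, we have $a\le1-c^2/16$, $W\ge T$, and*

$$\mathbb E(W-T)^{1/4}\le\eta:=\exp\!\big(-1/(5c^2)\big). \tag{8}$$

*Proof.* Since $\mathbb E|\omega(v_k)|^{1/2}=a^k$, Markov's inequality gives (7). The expansion $|1+w|^{1/2}=1+w/2-w^2/8+O(|w|^3)$ holds uniformly on $\mathbb R$, so $a\le1-c^2/16$ for small $c$. Subadditivity gives

$$\mathbb EW^{1/4}\le c^{1/2}\sum_ka^k\le16c^{-3/2}.$$

Hence $W<\infty$ and $\omega(v_k)\to0$. By continuity $\omega(W)=0$, so $W\ge T$.

Let $E_k$ be the event that $\omega$ vanishes in $[v_k,v_{k+1}]$. By reflection,

$$\mathbb P(E_0)=\mathbb P(|\zeta|\ge1/c)\le\exp(-1/(2c^2)).$$

If $T<W$, then $T$ lies in one of these intervals. Therefore $(W-T)^{1/4}\le\sum_k\mathbf 1_{E_k}(W-v_k)^{1/4}$. The strong Markov property and scaling give

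$$\mathbb E(W-T)^{1/4}\le\sum_ka^k\,\mathbb E[\mathbf 1_{E_0}W^{1/4}].$$

Now $W=c^2+\omega(v_1)^2W'$, where $W'$ is a copy of $W$ independent of the first interval. Cauchy–Schwarz and $\mathbb E|\omega(v_1)|\le2$ yield

$$\mathbb E[\mathbf 1_{E_0}W^{1/4}]\le\mathbb P(E_0)^{1/2}\big(c^{1/2}+16\sqrt2\,c^{-3/2}\big).$$

The total is at most $384c^{-7/2}\exp(-1/(4c^2))$, which is below $\eta$ for small $c$. ∎

Thus the proportional protocol stops almost where $Z$ first meets the hyperplane $e=0$, and it needs only logarithmically many jumps. Scaling the steps by the distance to a boundary is also the idea of Muller's walk on spheres [9].

### 4.2 The critical correlation

With $\psi$ the digamma function, define

$$\gamma_p=\exp\!\Big(\tfrac12\psi\big(\tfrac p2\big)-\tfrac12\psi\big(\tfrac{p-1}2\big)\Big)-1=\frac1{2p}+O(p^{-2}). \tag{9}$$

For example, $\gamma_4=2\exp(-1/2)-1\approx0.213$.

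**Theorem 1.** *Let $p\ge4$ and let the inputs be isotropic. The positive constants below depend only on $p$ and $\gamma$.*

*(a) If $\gamma<\gamma_p$, there are $c,q,\kappa$ such that the proportional protocol satisfies, for all $z_0,\delta,t$,*

$$\mathbb E|z_t|^q\le(1-\kappa)^t|z_0|^q+\delta^q/\kappa.$$

*(b) If $\gamma>\gamma_p$, there are $q,\kappa,L$ such that the following holds for every tolerance protocol. With probability at least $1-(L\delta/|z_0|)^q$, we have $|z_t|>L\delta$ for all $t$, and $\liminf_t t^{-1}\log|z_t|\ge\kappa$.*

*Proof.* The process (6) first meets the hyperplane $e=0$ at the point

$$Y(z)=z_\perp+\gamma|e|\sqrt T\,G_{p-1}.$$

By isotropy and scaling, $m(q)=\mathbb E|Y(z)|^q/|z|^q$ does not depend on $z\ne0$. We may therefore compute it by taking $z$ to be an independent standard normal vector.

In that case $e$ and $z_\perp$ are independent and standard normal, and $\chi=e\sqrt T$ is a standard Cauchy variable. Given $\chi$, the vector $Y$ has the law of $(1+\gamma^2\chi^2)^{1/2}G_{p-1}$. Hence

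$$m(q)=\mathbb E(1+\gamma^2\chi^2)^{q/2}\;\frac{\mathbb E|G_{p-1}|^q}{\mathbb E|G_p|^q},\qquad|q|<1. \tag{10}$$

The classical identities $\mathbb E\log(1+\gamma^2\chi^2)=2\log(1+\gamma)$ and $\mathbb E\log|G_n|^2=\log2+\psi(n/2)$ give

$$m(0)=1,\qquad m'(0)=\log\frac{1+\gamma}{1+\gamma_p}. \tag{11}$$

(a) By (11), there is $q\in(0,1/2]$ with $m(q)<1$. At the end of an input,

$$|z'|^q\le\delta^q+|z_\perp+\gamma B'_V|^q.$$

Condition on $u$ and $B$. By subharmonicity, replacing $V$ with $e^2W$ can only increase the expectation of the last term. Split $B'$ at time $e^2T$. Subadditivity, Jensen's inequality and (8) give

$$\mathbb E|z'|^q\le\delta^q+|z|^q\big(m(q)+p^{q/2}\,\mathbb E(W-T)^{q/2}\big)\le\delta^q+|z|^q\big(m(q)+p^{q/2}\eta^{2q}\big).$$

For small $c$ the last bracket is less than 1. Iteration proves (a).

(b) By (11), there is $q\in(0,1)$ with $m(-q)<1$. No tolerance protocol can stop before the time $T_\delta$ at which $e+B$ enters $[-\delta,\delta]$. This time is independent of $B'$ and has the law of $(|e|-\delta)_+^2T$. The process $|z_\perp+\gamma B'_v|^{-q}$ is a nonnegative supermartingale, so

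$$\mathbb E|z'|^{-q}\le\mathbb E|z_\perp+\gamma B'_V|^{-q}\le\mathbb E|z_\perp+\gamma B'_{T_\delta}|^{-q}. \tag{12}$$

The right side of (12), multiplied by $|z|^q$, depends only on $\delta/|z|$. It tends to $m(-q)$ as $\delta/|z|\to0$, by dominated convergence. Indeed, its conditional value given $u$ and $T$ is continuous in $\delta/|z|$ and is bounded by $(|z|/r)^q$, which is integrable.

Hence there are $L$ and $\vartheta<1$, independent of the protocol, with $\mathbb E|z'|^{-q}\le\vartheta|z|^{-q}$ whenever $|z|>L\delta$. The process $\vartheta^{-t}|z_t|^{-q}$, stopped when $|z_t|\le L\delta$, is a nonnegative supermartingale. By the maximal inequality, it is stopped with probability at most $(L\delta/|z_0|)^q$. It is almost surely bounded, so $|z_t|$ grows exponentially when it is not stopped. ∎

### 4.3 General inputs

For $\gamma=0$, the protocol performs a Kaczmarz projection up to the tolerance, and geometric convergence of random projections is known [10]. The next theorem shows that the same order of convergence survives independent noise.

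**Theorem 2.** *Let the inputs be $\mu$-exciting. Suppose that*

$$\gamma\le\tfrac1{64}\sqrt{\mu/p},\qquad c\le c_0,\qquad c^{-2}\ge5\log(128/\mu).$$

*Then the proportional protocol satisfies*

$$\mathbb E|z_t|^{1/2}\le(1-\mu/6)^t|z_0|^{1/2}+3\big(\delta/\sqrt\mu\big)^{1/2}. \tag{13}$$

*The expected number of jumps for each input is at most $Cc^{-2}\log(2+|z_0|/\delta+1/\mu)$.*

*Proof.* Put $\beta=\delta/\sqrt\mu$ and $S^2=|z|^2+\beta^2$, and define $S'$ in the same way from $z'$. Set

$$\Delta=\frac{e^2-\delta^2}{S^2}\le1,\qquad b=\frac{\gamma\sqrt p\,|e|}{S}\le1,\qquad h=(1+b^2W)^{1/4}-1.$$

Given $u$ and $B$, the mean of $|z'|^2$ is at most $|z|^2-e^2+\delta^2+\gamma^2pe^2W$. Jensen's inequality and the tangent bound for a concave function give

$$\mathbb E\big[(S'/S)^{1/2}\mid u,B\big]\le(1+b^2W-\Delta)^{1/4}\le1+h-\frac{\Delta}{4(1+h)^3}\le1-\frac\Delta4+2h. \tag{14}$$

The last step uses $0\le1-(1+h)^{-3}\le3h$ and $\Delta\le1$.

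Subadditivity, (8) and the law of $T$ give

$$\mathbb E[h\mid u]\le\eta+\frac b{\sqrt{2\pi}}\int_{\mathbb R}\big((1+w^{-2})^{1/4}-1\big)\,dw\le\eta+2b.$$

Here the integrand is bounded by $|w|^{-1/2}$ for $|w|\le1$ and by $w^{-2}/4$ otherwise.

Let $\nu^2=\mathbb Ee^2/S^2$, the mean being taken over the next input. The hypotheses give

$$4\,\mathbb Eb\le\frac{\sqrt\mu\,\nu}{16}\le\frac{\mu+\nu^2}{32},\qquad2\eta\le\frac\mu{64},\qquad\nu^2\ge\mu-\frac{\delta^2}{S^2}.$$

Averaging (14), we obtain

$$\mathbb E(S'/S)^{1/2}\le1-\frac{7\nu^2}{32}+\frac{3\mu}{64}+\frac{\delta^2}{4S^2}\le1-\frac\mu6+\frac{\delta^2}{2S^2}.$$

Since $S\ge\beta$, this gives $\mathbb ES'^{1/2}\le(1-\mu/6)S^{1/2}+\mu\beta^{1/2}/2$. Iterating from $S_0^{1/2}\le|z_0|^{1/2}+\beta^{1/2}$ proves (13).

Summing the minimum of 1 and the bound (7) over $k$ gives

$$\mathbb E[\tau\mid e]\le1+16c^{-2}\Big(1+\log\big(1+(|e|/\delta)^{1/2}\big)\Big).$$

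The bound on the number of jumps follows from $|e|\le|z|$, Jensen's inequality and (13). ∎

The target need not be exactly representable. Suppose $|y-\langle\theta^*,\phi\rangle|\le\delta|\phi|/2$ for all inputs. Then each input ends with $|\langle z',u\rangle|\le3\delta/2$, and an observed error that triggers a jump is at most $2|\langle z,u\rangle|$. The same proof gives (13) with $3\delta/2$ in place of $\delta$, provided the bound on $\gamma$ is halved.

### 4.4 Limits on every protocol

A protocol may try to pass the threshold $\gamma_p$ by abandoning long searches or reacting only to large errors. The next theorem determines how far this can go. Part (a) is the Lyapunov argument of [6] applied to the kernel (3), and is included to complete the picture. Parts (b) and (c) show that efficient learning ends well before that obstruction applies.

**Theorem 3.** *Let $\gamma>0$ and $0<\varepsilon<|z_0|$.*

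*(a) If $q=\gamma^2(p-1)-1>0$, then for all inputs and all protocols,*

$$\mathbb P\big(\inf_t|z_t|\le\varepsilon\big)\le(\varepsilon/|z_0|)^q.$$

*If $\gamma^2(p-1)<1$ and the inputs are isotropic, some protocol gives $z_t\to0$ almost surely.*

*(b) If $p\ge5$ and the inputs are isotropic, every protocol satisfies*

$$\mathbb P\Big(\min_{k\le t}|z_k|\le\varepsilon\Big)\le\frac\varepsilon{|z_0|}\exp(t/H),\qquad H=\Big(1+\frac{\gamma^2(p-4)}2\Big)^{(p-2)/2}. \tag{15}$$

*(c) If $p\ge8$, $\gamma^2p\le2^{-15}$ and the inputs are isotropic, there is a protocol, observing only error magnitudes, that ends with $|z|\le\varepsilon$ with probability at least $3/4$. Its expected number of inputs is at most*

$$Cp\,\exp(C\gamma^2p^2)\log(p|z_0|/\varepsilon).$$

*Proof.* Twice the generator of (6) is $\mathcal L=\operatorname{tr}(K\nabla^2)$. On functions of $(e,r)$ it reads

$$\mathcal L=\partial_e^2+\gamma^2\Big(\partial_r^2+\frac{p-2}r\,\partial_r\Big).$$

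(a) The largest eigenvalue of $K$ is 1, and $\operatorname{tr}K=q+2$. With $\hat z=z/|z|$,

$$\mathcal L|z|^{-q}=q|z|^{-q-2}\big((q+2)\hat z^{\mathsf T}K\hat z-\operatorname{tr}K\big)\le0.$$

Hence $|z_t|^{-q}$ is a nonnegative supermartingale, and the maximal inequality gives the bound.

For the converse, take $0<q'<2-\operatorname{tr}K$. If $u=\hat z$, one jump of amplitude $c|z|$ multiplies $|z|^{q'}$ in expectation by

$$1+\tfrac12q'c^2(\operatorname{tr}K+q'-2)+O(c^3).$$

For small $c$ this is less than 1. By continuity, it stays uniformly below 1 for $u$ in a fixed cap around $\hat z$. Jump once for such inputs and skip the others. Then $\mathbb E|z_t|^{q'}$ decays geometrically, which implies almost sure convergence.

(b) The function $1/|z|$ can fail to be superharmonic when $z$ is unusually well aligned with $u$. We replace it there by a tangent majorant. Put $\lambda^2=\gamma^2(p-4)/2$ and

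$$f(z)=\begin{cases}|z|,&|e|\le\lambda r,\\[2pt](r+\lambda|e|)/\sqrt{1+\lambda^2},&|e|>\lambda r.\end{cases} \tag{16}$$

Then $r\le f\le|z|$. The values and gradients of the two pieces agree on $|e|=\lambda r$. So $f$ is $C^1$ on $\{r>0\}$, with locally bounded second derivatives.

On both pieces we have $f_{ee}\ge0$, $f_{rr}\ge0$, $ff_r\ge r$, $f_e^2\le\lambda^2$ and $f_r^2\le1$. Therefore

$$f^3\mathcal L(1/f)=2(f_e^2+\gamma^2f_r^2)-f\mathcal Lf\le2(\lambda^2+\gamma^2)-\gamma^2(p-2)=0.$$

Almost surely $Z$ never meets $\{r=0\}$, so $1/f(Z_v)$ is a nonnegative supermartingale. For any protocol,

$$\mathbb E[1/|z'|\mid u]\le\mathbb E[1/f(z')\mid u]\le1/f(z).$$

It remains to average over $u$. The variable $w=|e|/|z|$ has density $k_p(1-w^2)^{(p-3)/2}$ on $[0,1]$, where

$$k_p=\frac{2\,\Gamma(p/2)}{\sqrt\pi\,\Gamma((p-1)/2)}\le\sqrt{2p/\pi}\le p-2.$$

The quantity $|z|/f-1$ vanishes for $w\le w_0:=\lambda/\sqrt{1+\lambda^2}$. Otherwise it is at most $|z|/r-1\le w/\sqrt{1-w^2}$. Hence

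$$\mathbb E\frac{|z|}{|z'|}\le1+(p-2)\int_{w_0}^1w(1-w^2)^{(p-4)/2}\,dw=1+\frac1H.$$

Thus $(1+1/H)^{-t}/|z_t|$ is a nonnegative supermartingale, and the maximal inequality gives (15).

(c) We select large errors, as in sampling Kaczmarz–Motzkin methods [11]. Put

$$\mu=\max(1/p,\;4096\gamma^2p)\le1/8,\qquad\pi_0=\mathbb P(w^2\ge2\mu).$$

Integrate the density of $w$ over $[\sqrt{2\mu},2\sqrt\mu]$. Since $k_p\ge\sqrt p/C$ and $1-4\mu\ge\exp(-8\mu)$, we get $\pi_0\ge\exp(-4\mu p)/C$.

Let $n=\lceil2/\pi_0\rceil$. In each round, let $n$ inputs pass without jumps and record the second largest $|e|$. Wait for an input whose error exceeds this value, and apply the proportional protocol to it.

The conditional probability of exceeding the recorded value has the law $\mathrm{Beta}(2,n-1)$, whose reciprocal has mean $n$. A round therefore uses $2n$ inputs on average.

A binomial variable with mean at least 2 is at least 2 with probability at least $1/2$. So the recorded value is at least $\sqrt{2\mu}\,|z|$ with probability at least $1/2$, and the selected inputs are $\mu$-exciting.

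Apply Theorem 2 with $\delta=\varepsilon/(256\sqrt p)$. After $\lceil(3/\mu)\log(|z_0|/\delta)\rceil$ rounds,

$$\mathbb E|z|^{1/2}\le4(\delta\sqrt p)^{1/2}=\varepsilon^{1/2}/4.$$

Markov's inequality gives the success probability. The bounds $1/\mu\le p$ and $\mu p\le1+4096\gamma^2p^2$ give the number of inputs. ∎

By (15), reducing $|z|$ by a factor of four with probability $1/2$ requires at least $H\log2$ inputs, and $\log H\ge\min(\gamma^2p^2,p)/C$. Together with (c), this shows that **polynomially many inputs suffice if and only if $\gamma=O(\sqrt{\log p}/p)$.** Table 1 collects the regimes.

| Independent component | Behaviour |
|---|---|
| $\gamma<\gamma_p$ | The memoryless proportional protocol learns geometrically |
| $\gamma>\gamma_p$ | Every tolerance protocol diverges from a distant start, with high probability |
| $\gamma=O(\sqrt{\log p}/p)$ | Selecting inputs gives learning at polynomial cost |
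| $\sqrt{\log p}/p\ll\gamma\ll p^{-1/2}$ | The best protocol needs $\exp(\Theta(\gamma^2p^2))$ inputs |
| $\gamma>(p-1)^{-1/2}$ | No protocol learns reliably |

*Table 1: Learning regimes for isotropic inputs.*

### 4.5 The set-point task

**Proposition 1.** *In the task (5), let the initial input lie in $[-30,30]^3$ and let $|\theta_0|\le10^6$. Use the proportional protocol with $\gamma=0$, $c=1/\sqrt2$ and $\delta=50/|\phi(x)|$. For all four choices of $(\alpha,s)$, the expected number of samplings at each step is below 125. The probability that any of the 100 steps fails is below $10^{-20}$.*

*Proof.* First run the process without the cap of 2000 samplings. The inputs stay in $[-30,30]^3$. Also, $|\phi|^2$ equals $3|x|^2$ times the sum of the squares of the ten monomials. Hence

$$\sqrt3\,|x_1|\le|\phi|\le2\cdot10^5.$$

Each $x_{1,t}$ has a density bounded by 1, so $\mathbb E|x_{1,t}|^{-1/2}\le2\sqrt2$.

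Since $\gamma=0$, only the component of $\theta$ along $u$ changes, and its final magnitude is at most $550/|\phi|$. Thus $|\theta_t|\le|\theta_{t-1}|+550/|\phi(x_t)|$. For $t\le100$,

$$\mathbb E|\theta_t|^{1/2}\le10^3+100\,(550/\sqrt3)^{1/2}\,2\sqrt2<6041.$$

At the start of step $t$ we have $|e|/\delta\le Q:=10+4000|\theta_{t-1}|$, and so $\mathbb EQ^{1/2}<4\cdot10^5$.

By the Poisson representation of the noncentral chi-square law, $(1+\zeta/\sqrt2)^2$ is a Gamma variable of shape $J+\frac12$, where $J$ is Poisson with mean 1. Therefore

$$a=\exp(-1)\sum_{j\ge0}\frac{\Gamma(j+3/4)}{j!\,\Gamma(j+1/2)}=0.9674\ldots,$$

$$\ell:=-\mathbb E\log|1+c\zeta|=-\frac{\exp(-1)}2\sum_{j\ge0}\frac{\psi(j+1/2)}{j!}=0.2423\ldots$$

By (7), the probability that some step needs more than 2000 samplings is at most

$$100\cdot4\cdot10^5\cdot0.968^{2000}<10^{-20}.$$

For the mean, let $e_k$ be the error after $k$ jumps of a triggered step. Given $e_{\tau-1}$, the ratio $w=|e_\tau/e_{\tau-1}|$ has density proportional to $\exp(-(w-1)^2)+\exp(-(w+1)^2)$ on $[0,\delta/|e_{\tau-1}|]\subset[0,1]$. This function varies by less than a factor of four on $[0,1]$. So $|e_\tau|/\delta$ has density at most 4, and $\mathbb E\log(\delta/|e_\tau|)\le4$. Wald's identity and Jensen's inequality give

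$$\mathbb E\tau\le\frac{\mathbb E\log Q+4}{\ell}\le\frac{2\log(4\cdot10^5)+4}{0.24}<124.2.$$

The capped and uncapped processes agree until the first failure. The cap therefore adds at most $2000\cdot10^{-20}$ to this mean. ∎

| Update rule | Success rate | Mean samplings |
|---|---|---|
| Without correlation, simulated in [1] | 47.6–97.5% | 162–1346 |
| With correlation, simulated in [1] | 86.2–98.8% | 198–627 |
| Proportional protocol, proved here | above $1-10^{-20}$ | below 125 |

*Table 2: The set-point task with quadratic weights. The inputs, set point, tolerance and sampling budget are the same. The update rule and the feedback path differ.*

## 5. Discussion

While one input is held, a centred Gaussian jump affects the error only through its variance along $u$. Correlation then has the same effect as a change of amplitude. Its real role is to preserve what was learned from earlier inputs. Equation (11) measures the balance. Reaching the hyperplane $e=0$ lowers the mean logarithmic error by $\log(1+\gamma_p)$, while the independent noise accumulated during the search raises it by $\log(1+\gamma)$. This cost is of first order in $\gamma$ because the accumulated variance is heavy-tailed. That is why the threshold has order $1/p$, far below the order $p^{-1/2}$ given by the trace condition of [6].

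The shape of the kernel must also vary with the input. Suppose the covariance of the jumps of $\theta$ is $\sigma^2K_0$ for a fixed matrix $K_0$. If $K_0$ is singular, a component of $z$ never moves. Otherwise, multiplication by $K_0^{-1/2}$ gives the case $\gamma=1$, and Theorem 3(a) excludes reliable learning for $p\ge3$. This covers centred jumps with the separable kernel of [1] when the correlation length is constant. It also shows that the bounded domain is essential for the isotropic scheme of [4]. For the linearly parametrized targets considered here, input-dependent correlation removes the need for a bounded domain and gives a geometric rate. The result of [4] remains more general in the objectives it allows.

The particular rule simulated in [1] is not covered by these theorems. There the error is added to the inputs, and the new coefficient has conditional mean $\rho_{ij}A_{k1}+(1-\rho_{ij}^2)^{1/2}A_{ij}$. Switching on the couplings therefore changes the drift as well as the covariance, whereas the rule (2) isolates the covariance. The gain in Table 2 combines the known scalar mechanism of [5] with the control of the remaining coefficients that correlation provides.

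The closed form (9) and the bound (15) assume isotropic inputs, while Theorem 2 and the negative part of Theorem 3(a) do not. The two critical cases are not settled, and the constants in the exponents of Theorem 3(b) and (c) do not match. The coefficients are also assumed unbounded, so saturation in a physical device would need a separate analysis.

## 6. Conclusions

A stochastic substrate can learn an entire input–output map from centred noise whose amplitude follows the magnitude of the error. With enough correlation, the number of inputs has the same order as for the randomized Kaczmarz method, with a logarithmic overhead in samplings. For isotropic inputs, resampling to a tolerance has the exact threshold (9), and no protocol learns efficiently beyond $\gamma$ of order $\sqrt{\log p}/p$. This gives a quantitative design requirement: the independent part of the noise must shrink almost in inverse proportion to the number of features.

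Three questions remain:

- The sharp constant in the exponent $\Theta(\gamma^2p^2)$.
- The exact threshold for non-isotropic features and for several simultaneous outputs.
- The effect of saturation and drift in physical substrates.
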